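\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\hs}{h^*}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\title[Triangulations of polytopes with short $h^*$-vector]{Unimodular triangulations of lattice polytopes with short $h^*$-vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Katth\"an and Yanagawa proved that a lattice polytope with $h^*$-vector $(1,h^*_1,h^*_2)$ and $h^*_2\le h^*_1$ is IDP.
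We show that it even has a regular unimodular triangulation, with the possible exception of lattice pyramids over finitely many polytopes of dimension $3$ or $4$.
We also show, without exceptions, that IDP already follows from the inequality for the three-dimensional faces.
\end{abstract}

\maketitle

\section{Introduction}
Let $P\subset\RR^d$ be a $d$-dimensional lattice polytope, and write
\[
\sum_{k\ge0}|kP\cap\ZZ^d|\,t^k=\frac{\hs_0+\hs_1t+\dots+\hs_st^s}{(1-t)^{d+1}},\qquad \hs_s\neq0 .
\]
Then $(\hs_0,\dots,\hs_s)$ is the \defn{$h^*$-vector} of $P$, and $s$ is its \defn{degree}.
The polytope is \defn{IDP} if, for all $k\geq 1$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$.
Katth\"an and Yanagawa \cite{KY} showed that a semi-standard graded Cohen--Macaulay domain over an algebraically closed field is standard graded if its $h$-vector is $(1,h_1,h_2)$ with $h_2\le h_1$. For Ehrhart rings their theorem reads as follows.

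\begin{theorem}[{\cite[Corollary 1.2]{KY}}]\label{thm:KY}
A lattice polytope of degree $2$ with $\hs_2\le\hs_1$ is IDP.
\end{theorem}

A lattice triangulation is \defn{unimodular} if all its maximal simplices have normalized volume $1$, and \defn{regular} if it is induced by a height function. Having a unimodular triangulation is strictly stronger than being IDP; see \cite{HPPS}.
A \defn{lattice pyramid} is a polytope equivalent to $\conv(Q\times\{0\},e_d)$. It has the same $h^*$-vector as $Q$, and it has a regular unimodular triangulation if and only if $Q$ has one. Our main result is this:

\begin{theorem}\label{thm:main}
There is a finite set $\mathcal E$ of lattice polytopes of dimensions $3$ and $4$ with the following property. Every lattice polytope of degree $2$ with $\hs_2\le\hs_1$ has a regular unimodular triangulation, unless it is equivalent to a member of $\mathcal E$ or to an iterated lattice pyramid over one.
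\end{theorem}

So the conclusion holds whenever $\hs_1$ exceeds an absolute constant, and whenever $d\ge5$ and $P$ is not a lattice pyramid. It also holds for all Cayley sums of polygons with $\hs_2\le\hs_1$, by Theorem~\ref{thm:fibered} below.
We expect that no exceptions are needed, but we have not proved this; see Remark~\ref{rem:left}.

Our second result weakens the hypothesis of Theorem~\ref{thm:KY}, and it has no exceptions.

\begin{theorem}\label{thm:faces}
Let $P$ be a lattice polytope of degree $2$.
\begin{enumerate}
\item $P$ is IDP if and only if all its three-dimensional faces are IDP. In particular, $P$ is IDP if these faces satisfy $\hs_2\le\hs_1$.
\item If $P$ satisfies $\hs_2\le\hs_1$, then so do all its three-dimensional faces.
\end{enumerate}
\end{theorem}

The converse of (2) is false. Let $\Delta_k$ denote the unimodular $k$-simplex. Then $(3\Delta_2)\times\Delta_2$ has $h^*$-vector $(1,25,28)$, while its facets have $h^*$-vectors $(1,16,10)$ and $(1,8)$.

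Tsuchiya \cite{Ts} extended Theorem~\ref{thm:KY} to spanning polytopes of degree $s$ with $\hs_s\le\hs_1=\dots=\hs_{s-1}$. He obtains a unimodular triangulation when $P$ has an interior lattice point, which in degree $2$ happens only for polygons. Codenotti and Santos \cite{CS} constructed unimodular covers of Cayley sums of two polygons, one of which is a weak Minkowski summand of the other.

The inequality in Theorem~\ref{thm:main} cannot be relaxed, however large $\hs_1$ is.

\begin{example}
For $\ell\ge1$, the tetrahedron with vertices $(0,0,0)$, $(\ell,0,0)$, $(0,0,1)$ and $(1,2,1)$ has $h^*$-vector $(1,\ell-1,\ell)$. All its lattice points have even second coordinate, so it is not IDP.
\end{example}

\section{Proofs of the main results}
We write $A:=P\cap\ZZ^d$, and $\Vol$ is the normalized volume. A full-dimensional polytope is \defn{hollow} if it has no interior lattice point. A lattice simplex is \defn{empty} if its only lattice points are its vertices. We use the following known facts.
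\begin{itemize}
\item For $1\le s<d$, the degree of $P$ is at most $s$ if and only if $(d-s)P$ is hollow. In this case $\hs_s$ counts the interior lattice points of $(d-s+1)P$.
\item If $Q\subset P$ are lattice polytopes, then $\hs_i(Q)\le\hs_i(P)$ for all $i$ \cite{St}.
\item A lattice $m$-polytope has degree at most $1$ if and only if it is a \defn{Lawrence prism}, that is, it has a lattice projection onto $\Delta_{m-1}$, or it is equivalent to the \defn{exceptional simplex} $\conv(0,2e_1,2e_2,e_3,\dots,e_m)$ \cite{BN}. In particular, a hollow lattice polygon has width $1$ or is $2\Delta_2$.
\item In each dimension $d$, all but finitely many hollow lattice polytopes have a lattice projection onto a hollow lattice $(d-1)$-polytope \cite{NZ}.
\end{itemize}

We call $P$ \defn{fibered} if its projection $\bar P$ along some lattice vector has degree at most $1$. A fibered polytope has degree at most $2$. Theorem~\ref{thm:main} follows from the next two statements.

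\begin{theorem}\label{thm:fibered}
Every fibered lattice polytope with $\hs_2\le\hs_1$ has a regular unimodular triangulation.
\end{theorem}

\begin{proposition}\label{prop:structure}
Let $P$ be an IDP polytope of degree $2$ and dimension $d\ge5$ that is not a lattice pyramid. If $P$ contains a non-unimodular empty tetrahedron, then $P$ is fibered.
\end{proposition}

\subsection{Faces of degree 2}
A \defn{box point} of a lattice simplex with vertices $v_i$ is a lattice point $\sum\mu_i(v_i,1)$ with $0\le\mu_i<1$. The box points with $\sum\mu_i=j$ are counted by $\hs_j$.

\begin{lemma}\label{lem:box}
Let $P$ have degree at most $2$. Every nonzero box point of an empty simplex in $P$ has $\sum\mu_i=2$ and exactly four nonzero coefficients. In particular, if $P$ contains no non-unimodular empty tetrahedron, then it has a regular unimodular triangulation.
\end{lemma}
\begin{proof}
By emptiness and monotonicity, every nonzero box point has $\sum\mu_i=2$. Replacing each nonzero $\mu_i$ by $1-\mu_i$ gives another one, so there are four such coefficients. For the last claim, take any regular triangulation that uses all of $A$.
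\end{proof}

Now let $P$ have degree $2$ and dimension $d=3+r$, where $r\ge1$. Let $T\subset P$ be a three-dimensional lattice polytope such that $2T$ has a lattice point $z$ in its relative interior. Choose coordinates with $T\subset\RR^3\times\{0\}$, and let $\pi\colon\RR^d\to\RR^r$ be the projection. Set $F:=P\cap\pi^{-1}(0)$, and let $C$ be the cone generated by $\pi(A)$. Projecting along such a $T$ is an idea from \cite{HNP}.

Let $x$ be in the relative interior of $jF$, and let $w_1,\dots,w_s\in P$. Then
\begin{equation}\label{eq:int}
\pi(w_1+\dots+w_s)\in\operatorname{int}C\quad\Longrightarrow\quad x+w_1+\dots+w_s\in\operatorname{int}\bigl((j+s)P\bigr).
\end{equation}
Indeed, otherwise some facet of $P$ contains $F$ and all $w_i$. Its inequality is a nonzero linear form that is nonnegative on $C$ and vanishes at $\pi(\sum w_i)$.

\begin{lemma}\label{lem:face}
The cone $C$ is simplicial, and $\pi(A)$ lies on its extreme rays. In particular, $F$ is a face of $P$.
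\end{lemma}
\begin{proof}
Choose $r$ linearly independent elements of $\pi(A)$. Since $(r+1)P$ is hollow, \eqref{eq:int} with $x=z$ shows that the sum of any $r-1$ of them lies on the boundary of $C$. So any $r-1$ of them span a supporting hyperplane, and the $r$ elements generate $C$. Every nonzero element of $\pi(A)$ belongs to such a set.
\end{proof}

Thus $A\setminus F$ is the disjoint union of nonempty sets $A_1,\dots,A_r$, one for each ray of $C$.

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
We may assume $d\ge4$.

(1) Faces of IDP polytopes are IDP. Conversely, triangulate $P$ into empty simplices. The lattice points of the cone over $P$ are generated by $A$ and by the box points. By Lemmas~\ref{lem:box} and~\ref{lem:face}, each nonzero box point lies in $2F$ for a three-dimensional face $F$. So it decomposes if $F$ is IDP. The second claim now follows from Theorem~\ref{thm:KY} and Lemma~\ref{lem:box}.

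(2) We may assume that the face $F$ has degree $2$. Let $Z$ be the set of lattice points in the relative interior of $2F$. By \eqref{eq:int}, $Z+A_1+\dots+A_r$ lies in the interior of $(d-1)P$. Finite nonempty subsets of a lattice satisfy $|X+Y|\ge|X|+|Y|-1$, so
\[
\hs_2(P)\ge\hs_2(F)+\sum_i(|A_i|-1)=\hs_2(F)+\hs_1(P)-\hs_1(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Let $\tau=\conv(v_0,\dots,v_3)$ be the tetrahedron, and let $z=\sum\mu_iv_i$ come from a nonzero box point. We use the notation above with $T=\tau$, so $r\ge2$. The face $F$ is IDP and $\tau$ is not, hence $F\ne\tau$.

Every lattice point of $C$ lifts to a lattice point of some $kP$, since we can add a large multiple of $z$ to any lift. It is therefore a sum of elements of $\pi(A)$. So we may assume that $C=\RR^r_{\ge0}$ and $e_1,\dots,e_r\in\pi(A)$.

Let $S_i\subset\RR^3$ be the fiber of $P$ over $e_i$; it contains a lattice point. By \eqref{eq:int}, $F+S_1+\dots+S_r$ is hollow. Call $i$ \defn{flat} if $\pi(A_i)=\{e_i\}$. In that case $S_i$ is a lattice polytope, and $\dim S_i\ge1$ because $P$ is not a lattice pyramid. If $i$ is not flat, then $S_i$ contains a translate of $\frac12F$.

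A bar will denote projection along a lattice vector $n$. If $X$ is full-dimensional and $X+[0,n]$ is hollow, then $\bar X$ is hollow, because otherwise a lattice line meets the interior of $X+[0,n]$ in a segment of lattice length greater than $1$. Also, for $n\in\ZZ^3$, neither $\bar\tau$ nor $\bar F$ is a unimodular triangle, since $\bar z$ is interior to their doubles.

Suppose that $i$ is flat and that $S_i$ is a segment, with direction $n$. Let $P'$ be the facet of $P$ on which the $i$-th coordinate of $\pi$ vanishes. The slice $(d-3)P'+S_i$ of $(d-2)P$ is hollow, so $\bar P'$ has degree at most $1$. As $\bar P$ is a lattice pyramid over $\bar P'$, the polytope $P$ is fibered. We may thus assume that $\dim S_i\ge2$ for all flat $i$.

\emph{Case 1: two indices are not flat.} Then some translate $2F+x$ is hollow. Write a lattice point as $x+\sum\lambda_iv_i$ with $\sum\lambda_i=2$, and let $\langle\lambda\rangle\in(0,1]$ be the representative of $\lambda$ modulo $1$. For every integer $j$ we have $\sum_i\langle\lambda_i+j\mu_i\rangle\ge3$, as otherwise $2\tau+x$ has an interior lattice point. The mean of $\langle\lambda_i+j\mu_i\rangle$ over $j$ is at most $\frac34$, with equality only if $\mu_i=\frac12$ and $\lambda_i\in\frac12\ZZ$.

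So equality holds for all $i$. After renumbering, there are lattice points with coefficients $(\frac12,\frac12,1,0)$, $(\frac12,\frac12,0,1)$, $(1,0,\frac12,\frac12)$ and $(0,1,\frac12,\frac12)$. They lie in the relative interiors of the four facets of $2\tau+x$. This forces $F=\tau$, a contradiction.

\emph{Case 2: exactly one index is not flat.} Some flat $S_i$ contains a lattice triangle. Project along one of its edges $n$. Then $\bar F$ is hollow, and so is a translate of $\frac32\bar F$. Hence $\bar F$ contains neither a unit parallelogram nor a copy of $\conv(0,3e_1,e_2)$. It follows that $\bar F=\bar\tau\cong\conv(0,2e_1,e_2)$.

If the vertices of $\tau$ had four distinct images, then $\tau$ would have height $1$ over one of its facets and would be unimodular. So $n$ is parallel to an edge of $\tau$. The three edges of $\tau$ obtained in this way are linearly dependent, so they bound a facet. Every facet of $\tau$ contains one of them, and $F\subset\tau+\RR n$ for all three $n$. Again $F=\tau$, a contradiction.

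\emph{Case 3: all indices are flat.} Let $i\ne j$, and project along an edge $n$ of $S_j$. Then $\bar F+\bar S_i$ is a hollow lattice polygon. It is not $2\Delta_2$, because $\bar S_i$ is not a point and $\bar F$ is not a unimodular triangle. So it has width $1$ with respect to a primitive form $f$. This form has width $1$ on $F$, is constant on $S_i$, and vanishes on $n$.

As $i$, $j$ and $n$ are arbitrary, all $S_i$ are polygons parallel to one plane $\ker f$. Hence $(f,\pi)$ maps $P$ onto a unimodular simplex. The projection of $P$ along a lattice vector in $\ker f$ is then a Lawrence prism.
\end{proof}

\subsection{Removing lattice points}
We now begin the proof of Theorem~\ref{thm:fibered}. For a polytope of degree at most $2$, put
\[
\delta(P):=\hs_1-\hs_2=2|A|-2d-1-\Vol(P).
\]
Until the end of Section~\ref{sec:exc}, $P$ is a counterexample to Theorem~\ref{thm:fibered} with the fewest lattice points. By Lemma~\ref{lem:box} it has degree $2$ and $d\ge3$. By Theorem~\ref{thm:KY} it is IDP, so $A$ affinely generates $\ZZ^d$. All $d$-dimensional lattice subpolytopes of $P$ are fibered.

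Moreover, $P$ is not a lattice pyramid over some $Q$. If the direction of projection were parallel to $Q$, then $Q$ would be a smaller counterexample. If it were not, an interior lattice point of $(d-2)Q$ would map to one of $(d-2)\bar P$.

For a vertex $v$, the polytope $P_v:=\conv(A\setminus\{v\})$ is therefore $d$-dimensional. Call $v$ \defn{good} if it has lattice distance $1$ from every facet of $P_v$ visible from $v$, and \defn{bad} otherwise. Good vertices give the jumps of height one of \cite{BGM}. If $v$ is good, then coning from $v$ over the visible facets extends every regular unimodular triangulation of $P_v$ to one of $P$.

A vertex is \defn{smooth} if its tangent cone is unimodular. If both endpoints of an edge $E$ are smooth, we can choose coordinates in which $E=[0,\ell e_d]$ and the tangent cone at $0$ is $\RR^d_{\ge0}$. The other edges at $\ell e_d$ then pass through points $e_i+\ell_ie_d$, where $\ell_i\ge0$ and $1\le i<d$.

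\begin{lemma}\label{lem:min}
The counterexample $P$ has the following properties.
\begin{enumerate}
\item If $v$ is a good vertex, then $v$ is smooth and $\delta(P)=0$.
\item Every edge with smooth endpoints satisfies $\ell_1+\dots+\ell_{d-1}\le\ell+1$.
\item There is a bad vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $m=\Vol(P)-\Vol(P_v)\ge1$. By minimality, $\delta(P_v)=\delta(P)+m-2$ is negative. So $\delta(P)=0$ and $m=1$. The latter says that $v$ sees only one facet, which spans a unimodular simplex with $v$.

(2) The hyperplane $x_1+\dots+x_{d-1}=1$ cuts $P$ into a Lawrence prism of volume $\ell+\sum\ell_i$ and a lattice polytope $P'$ with lattice points $A\setminus E$. Since $P$ has degree $2$, $P'$ is $d$-dimensional, and $\delta(P')=\delta(P)+\sum\ell_i-\ell-2$.

If (2) fails, then $P'$ has a regular unimodular triangulation. Put back $\ell e_d,(\ell-1)e_d,\dots,0$ in this order. The first point sees only the cutting facet. Each later point $je_d$ sees only $\conv(e_1,\dots,e_{d-1},(j+1)e_d)$. All distances are $1$, so the triangulation extends to $P$, a contradiction.

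(3) Otherwise, by (1), $\delta(P)=0$ and $P$ defines a smooth toric variety with an ample divisor $L$ and canonical divisor $K$. Let $D=-K-(d-2)L$. On the curve of an edge, $L$ has degree $\ell$ and $-K$ has degree $2+\sum(\ell-\ell_i)$. So $D$ has degree $2+\ell-\sum\ell_i\ge1$ there, and $D$ is ample. The second coefficient of the Ehrhart polynomial gives
\[
-K\cdot L^{d-1}=\Vol(\partial P)=(d+1)+(d-1)\hs_1+(d-3)\hs_2 .
\]
Hence $D\cdot L^{d-1}=\delta(P)+3=3$. Minkowski's inequality $(D\cdot L^{d-1})^d\ge D^d\,(L^d)^{d-1}$ yields $1+2\hs_1=\Vol(P)\le3^{3/2}<6$. So $|A|\le d+3$.

A simple polytope other than a simplex has at least $2d$ vertices. The only smooth polytopes with $d\ge3$ and $|A|\le d+3$ are thus $\Delta_d$ and $\Delta_2\times\Delta_1$. Neither has degree $2$.
\end{proof}

\subsection{Cayley sums of polygons}
Suppose that $\bar P$ is a Lawrence prism. Then, with $r:=d-1$,
\[
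P\cong\conv(P_1\times\{e_1\},\dots,P_r\times\{e_r\})
\]
for lattice polytopes $P_i\subset\RR^2$. We now write $A_i:=P_i\cap\ZZ^2$ and regard $A$ as the disjoint union of the $A_i$. Since $P$ is not a lattice pyramid, $|A_i|\ge2$. We have $\hs_1=\sum|A_i|-r-2$, and $\hs_2$ is the number of interior lattice points of $\Sigma:=P_1+\dots+P_r$. We will derive the contradiction $\hs_2>\hs_1$.

A \defn{normal} of $P_i$ is a primitive inner normal of an edge; a segment has two. For a vertex $v$ of $P_i$, let $N(v)$ be the cone of linear forms whose minimum on $P_i$ is attained at $v$. Let $N^\circ(v)$ be its interior.

The facets of $P_v$ visible from $v$ correspond to the normals $u\in N^\circ(v)$ of $\conv(A_i\setminus\{v\})$ and of the $P_j$ with $j\ne i$. The distance from $v$ is $\min u(A_i\setminus\{v\})-u(v)$. It equals $1$ for normals of the first kind, because empty triangles are unimodular. So $v$ is bad if and only if some $P_j$ with $j\ne i$ has an edge $e$ with a normal $u$ such that
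\[
u(a)\ge u(v)+2\quad\text{for all }a\in A_i\setminus\{v\}.
\]
We then call $(v,e)$ a \defn{bad pair} with normal $u$.

\begin{lemma}\label{lem:pair}
Let $(v,e)$ be a bad pair as above. After translating $P_i$ and $P_j$, there are lattice coordinates $(x,y)$ such that
\[
u=y,\qquad v=(0,0),\qquad (0,0),(1,0)\in e,\qquad P_i\setminus\{v\}\subset\{0<x<y\}.
\]
Moreover, $p:=(1,1)$ lies in $P_j$, and $v+p$ is an interior point of $P_i+P_j$.
\end{lemma}
\begin{proof}
The first three conditions are normalizations. The slice of $P_i$ at $y=1$ contains no lattice point and spans the tangent cone at $v$, so a shear gives the fourth. Then $(1,1)$ is interior to $P_i+e$. Since $P$ is IDP, this point lies in $A_i+A_j$. Comparing values of $y$ shows that its first summand is $v$.
\end{proof}

In particular $P_j$ is two-dimensional, and $N^\circ(v)$ contains the forms $x$ and $y-x$. We order directions counterclockwise.

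\begin{lemma}\label{lem:next}
Let $(v,e)$ be a bad pair as above. Going counterclockwise from $u$, let $w$ be the first bad vertex of $P_j$. Then $w$ exists, and the initial ray of $N(w)$ lies in $N^\circ(v)$, at or after $u$.
\end{lemma}
\begin{proof}
Let $u=u_0,u_1,\dots$ be the successive normals of $P_j$, and let $w_\nu$ be the vertex between $u_{\nu-1}$ and $u_\nu$. Let $u'$ be the normal of $P_i$ at which $N(v)$ ends. If $u'\in N^\circ(w_\nu)$, then $w_\nu$ has two edges in $P_j$, two edges to $P_i$, and at least one to each other summand. So it is not smooth, and hence it is bad.

If the lemma fails, it follows that $u_l=u'$ for some $l$, and that $w_1,\dots,w_l$ are smooth. Now $\det(u,u')$ is the value of $u$ on a primitive edge vector at $v$, so it is at least $2$. Hence $l\ge2$, and $u_{\nu-1}+u_{\nu+1}=b_\nu u_\nu$ with integers $b_\nu\ge1$ for $0<\nu<l$.

If all $b_\nu$ were $1$, we would have $\det(u_0,u_2)=1$ for $l=2$, and $u_3=-u_0$ for $l\ge3$. Both are impossible, so some $b_\nu\ge2$. For the edge $[w_\nu,w_{\nu+1}]$, the face $P_j$ contributes the term $\ell+b_\nu$ to $\ell_1+\dots+\ell_{d-1}$. This contradicts Lemma~\ref{lem:min}(2).
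\end{proof}

For a bad pair $(v,e)$, choose $p$ as in Lemma~\ref{lem:pair}. For $h\ne i,j$, choose $a_h\in A_h$ minimizing $u$, and put
\begin{equation}\label{eq:z}
z(v,e):=v+p+\sum_{h\ne i,j}a_h .
\end{equation}
This is an interior lattice point of $\Sigma$, at which $u$ exceeds its minimum by $1$. So every decomposition of it in $A_1+\dots+A_r$ uses $v$.

\begin{lemma}\label{lem:cover}
There is a set $V$ of bad vertices, with a bad pair chosen for each, such that:
\begin{enumerate}
\item[(a)] the cones $N^\circ(v)$, $v\in V$, cover all directions;
\item[(b)] no $A_j$ is contained in $V$;
\item[(c)] at least $|V|-2$ of the points $z(v,e)$ are distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:min}(3) and~\ref{lem:next} give a sequence of bad pairs $(v_k,e^{(k)})$, $k\ge0$, with normals $u_k$, in which $v_{k+1}$ is the vertex $w$ attached to the $k$-th pair. Lift the cones $N^\circ(v_k)$ to intervals of angles $(\alpha_k,\omega_k)$, and the $u_k$ to angles $\theta_k$, so that
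\[
\alpha_k<\theta_k\le\alpha_{k+1}<\omega_k .
\]
The $\theta_k$ increase strictly and take finitely many values modulo $2\pi$, so they are unbounded. Choose $1\le m<m'$ with $\omega_{m'}>\alpha_m+2\pi$ and $m'-m$ minimal. Then $V_0:=\{v_m,\dots,v_{m'}\}$ satisfies (a).

We claim that every subset of $V_0$ satisfies (c). Let $z_k$ and $p_k$ be the points $z$ and $p$ of the $k$-th pair. It suffices to show that $z_k\ne z_l$ whenever $m\le k<l\le m'$, $(k,l)\ne(m,m')$ and $v_k\ne v_l$.

Suppose that $z_k=z_l$. Then $v_l$ is a summand in \eqref{eq:z} for $z_k$. Assume that it is one of the $a_h$, so that $u_k\in N(v_l)$. Minimality gives $\omega_l\le\alpha_k+2\pi$, hence $\theta_k=\alpha_l$ and $l=k+1$. But $v_{k+1}$ lies in the same polygon as $p_k$, a contradiction. So $v_l=p_k$.

Since $v_k+p_k$ is interior to the sum of the two polygons, $N(v_k)\cap N(v_l)=\{0\}$. Thus $v_k$ does not minimize $u_l$. As $v_k$ is a summand in \eqref{eq:z} for $z_l$, we get $v_k=p_l$. Let $C_k$ and $C_l$ be the tangent cones of the two polygons at $v_k$ and $v_l$. By Lemma~\ref{lem:pair}, $v_l=p_k$ implies $-C_k\setminus\{0\}\subset\operatorname{int}C_l$. Symmetrically, $-C_l\setminus\{0\}\subset\operatorname{int}C_k$. Then $C_k\setminus\{0\}\subset\operatorname{int}C_k$, which is absurd. This proves the claim.

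It remains to arrange (b). Suppose that $A_j\subset V_0$. Then $P_j$ is two-dimensional and all its lattice points are vertices, so it is a unimodular triangle or a unit parallelogram. All these vertices are bad. Hence, for $v_k\in P_j$, the cone $N(v_k)$ starts at $u_{k-1}$, and every edge of $P_j$ occurs in a bad pair.

Assume that some such $P_j$ is a triangle, and let $V$ consist of the vertices from three bad pairs, one for each of its edges. In Lemma~\ref{lem:pair}, the forms $x$ and $y-x$ are the negatives of the two normals of $P_j$ other than $u$. So the three cones $N^\circ(v)$ cover all directions and meet pairwise. In particular, $V$ contains at most one point of each $A_i$. This gives (a) and (b), and (c) holds because $|V|\le3$.

Otherwise all such $P_j$ are parallelograms. Pick $v_k\in P_j$ with $m<k\le m'$. For the $(k-1)$-st pair, one of $x$ and $y-x$ is a normal of $P_j$ adjacent to $u_{k-1}$. So $N(w)\setminus\{0\}\subset N^\circ(v_{k-1})$ for some vertex $w$ of $P_j$. Obtain $V$ from $V_0$ by deleting every $w$ such that $N(w)\setminus\{0\}\subset N^\circ(v)$ for some $v\in V_0$. This preserves (a) and (c), and it gives (b).
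\end{proof}

Let $B:=(A_1\setminus V)+\dots+(A_r\setminus V)$. By (a), no point of $B$ minimizes a nonzero linear form on $\Sigma$, so $B$ lies in the interior of $\Sigma$. It contains none of the points $z(v,e)$ with $v\in V$. By (b), $|B|\ge\sum|A_i|-|V|-(r-1)$. Together with (c), this gives
\[
\hs_2\ge|B|+|V|-2\ge\sum_i|A_i|-r-1=\hs_1+1,
\]
the desired contradiction.

\subsection{Polytopes over the exceptional simplex}\label{sec:exc}
We are left with the case where forgetting $x_d$ maps $P$ onto $\bar P=\conv(0,2e_1,2e_2,e_3,\dots,e_{d-1})$. Let $c_1,c_2,c_3$ be the corners of the face $2\Delta_2$, and let $c_{ij}$ be the midpoints of its edges. At most one $c_{ij}$ has no point of $A$ above it, since otherwise $A$ would not generate the lattice.

Let $t_i$ and $t_{ij}$ be the largest values of $x_d$ on the points of $A$ above $c_i$ and $c_{ij}$. By convexity, $t_i+t_j-2t_{ij}\le1$. If all $t_{ij}$ are defined, put $\beta_i:=t_i+t_{jk}-t_{ij}-t_{ik}$, where $\{i,j,k\}=\{1,2,3\}$. Then $\beta_i+\beta_j\le1$, so at most one $\beta_i$ exceeds $1$. The same holds after the reflection $x_d\mapsto-x_d$.

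In this case, choose a corner with $\beta_i\le1$ both before and after the reflection. If instead some $t_{jk}$ is undefined, choose the opposite corner $c_i$. By symmetry, we may assume that the chosen corner is $0$.

\begin{lemma}
Every vertex $v$ of $P$ above $0$ is good.
\end{lemma}
\begin{proof}
Move $v$ to the origin. Let $G$ be a visible facet of $P_v$, and let $\lambda$ be the primitive linear form that attains its minimum $k>0$ on $P_v$ along $G$. After a reflection, $\lambda(e_d)\le0$, so $v$ is the top point of its fiber. After a shear, each of $e_1,\dots,e_{d-1}$ is the top lattice point of its fiber, and $\lambda(e_i)\ge k$. By the choice of the corner, all points of $A$ above $2e_1$, $2e_2$ and $e_1+e_2$ have $x_d\le1$.

If $\lambda(e_d)=0$, then $G$ lies in the hyperplane $x_1+\dots+x_{d-1}=1$. If $\lambda(e_d)<0$, then the lattice points of $G$ are among
\[
e_1,\ \dots,\ e_{d-1},\quad -e_d,\quad 2e_1+e_d,\quad 2e_2+e_d,\quad e_1+e_2+e_d .
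\]
These all lie in the hyperplane $x_1+\dots+x_{d-1}-x_d=1$. In both cases $k=1$.
\end{proof}

By Lemma~\ref{lem:min}(1), the vertices above $0$ are smooth and $\delta(P)=0$. We finish by showing that $\delta(P)\ge1$.

Suppose first that the fiber above $0$ is an edge. In the coordinates of Lemma~\ref{lem:min}(2), $P$ is contained in the lattice polytope
\[
Q:=\{(\bar x,x_d):\bar x\in\bar P,\ 0\le x_d\le\psi(\bar x)\},\qquad \psi(\bar x):=\ell+\sum_{i<d}(\ell_i-\ell)x_i .
\]
Put $\mu:=\psi(e_1+e_2)=\ell_1+\ell_2-\ell\ge0$ and $\Lambda:=\ell_3+\dots+\ell_{d-1}$. That lemma gives $\mu+\Lambda\le1$.

Let $M$ be the sum of the values of $\psi$ at the three corners. Then $Q$ has $d+3+2M+\Lambda$ lattice points and volume $4(M+\Lambda)$, so $\delta(Q)=5-2\Lambda$. Now $P$ contains all lattice points of $Q$ above $0,e_1,\dots,e_{d-1}$. It misses at most $\psi(2e_1)+\psi(2e_2)=2\mu$ of those above $2e_1$ and $2e_2$, and at most $\mu+1$ of those above $e_1+e_2$. Since $\hs_2(P)\le\hs_2(Q)$, we get $\delta(P)\ge4-2\Lambda-3\mu\ge1$.

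Suppose now that the fiber above $0$ is a single point, which we take as the origin. Let $g_1,\dots,g_d$ be the primitive edge vectors there. Every point of $A$ is a nonnegative integer combination of them, so we may assume that $g_i$ lies above $e_i$ for $i<d$. The form $\frac12(x_1+x_2)+x_3+\dots+x_{d-1}$ is at most $1$ on $P$, and it takes the value $\frac12$ or $1$ on each $g_i$. If it took the value $1$ on some $g_i$, then $P$ would be a lattice pyramid with apex $g_i$.

So $d=3$ and $P\subset2\conv(0,g_1,g_2,g_3)$, which gives $\hs_2\le1$. Besides $0,g_1,g_2,g_3$, the set $A$ has points above $2e_1$ and $2e_2$. Hence $\hs_1\ge2$ and $\delta(P)\ge1$. This completes the proof of Theorem~\ref{thm:fibered}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal E$ be the set of equivalence classes of non-fibered polytopes of degree $2$ and dimension $d\in\{3,4\}$. For such a polytope, $(d-2)P$ is hollow and has no hollow projection of dimension $d-1$. So $\mathcal E$ is finite by \cite{NZ}.

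Let $P$ be as in the theorem. We may assume that it is not a lattice pyramid. By Lemma~\ref{lem:box}, we may also assume that it contains a non-unimodular empty tetrahedron. It is IDP by Theorem~\ref{thm:KY}, so by Proposition~\ref{prop:structure} it is fibered or belongs to $\mathcal E$. In the first case Theorem~\ref{thm:fibered} applies.
\end{proof}

\section{Further discussion on Ehrhart rings}
Regular unimodular triangulations correspond to squarefree initial ideals \cite[Chapter 8]{Stu}. So whenever the conclusion of Theorem~\ref{thm:main} holds, the Ehrhart ring is not only standard graded, but also degenerates to a Stanley--Reisner ring.

\begin{remark}
This strengthening does not extend to all the domains considered in \cite{KY}. The coordinate ring $\kk[x,y,z]/(f)$ of a smooth plane cubic has $h$-vector $(1,1,1)$. Suppose that the initial term of $f$ is $xyz$, for a term order with $x>y>z$. Then $x^3$, $x^2y$ and $x^2z$ do not occur in $f$, so the curve is singular at $(1:0:0)$. Hence $(f)$ has no squarefree initial ideal in any coordinates.
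\end{remark}

\begin{remark}\label{rem:left}
The set $\mathcal E$ only records where our proof does not apply. It contains $3\Delta_3$ and $2\Delta_4$, which do have regular unimodular triangulations, and we know of no actual exception to the conclusion of Theorem~\ref{thm:main}.

The three-dimensional members of $\mathcal E$ are among the $1377$ hollow $3$-polytopes without a hollow projection \cite[Remark 6.12]{Bo}. These have normalized volume at most $36$ \cite{AWW,AKW}. So in dimension $3$, the conclusion holds as soon as $36\le\hs_1+\hs_2$ and $\hs_2\le\hs_1$. In dimension $4$, \cite{NZ} gives an explicit but very large volume bound. Deciding whether $\mathcal E$ can be omitted is thus a finite problem, which we leave open.
\end{remark}

\end{document}
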